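# Better-quasi-ordering under minors: labels, rays and arbitrary cardinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the finite graphs are better-quasi-ordered (BQO) by minors if and only if they remain so with labels from an arbitrary BQO. We deduce that this is also equivalent to the better-quasi-ordering, for each k, of all graphs with a tree-decomposition into finite parts of adhesion at most k. These graphs may have any cardinality and may contain rays. We also show that Thomas' conjecture on countable graphs is equivalent to its BQO version.

## 1. Introduction

Robertson and Seymour [12] proved that the finite graphs are well-quasi-ordered (WQO) by the minor relation ≤. It is open whether they are BQO. Thomas' conjecture [13] that the countable graphs are WQO is open too.

### Previous results

Thomas [13] proved that, for each k, the graphs of tree-width at most k are BQO. Albrechtsen, Jacobs, Knappe and Pitz [1] conjecture that the graphs with a tree-decomposition into finite parts are WQO. Bowler et al. [2] observed that Thomas' conjecture implies that the finite graphs are BQO.

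The main theorem of Georgakopoulos [6] states that the following are equivalent:

1. the finite graphs are BQO;
2. the countable rayless graphs are WQO;
3. the countable rayless graphs are BQO.

That theorem concerns countable, rayless, unlabelled graphs. I know of no earlier derivation from (1) of a theorem for arbitrary BQO labels, or for the classes 𝒦ₖ below.

### New results

Let 𝒦ₖ be the class of graphs, of any cardinality, that have a tree-decomposition into finite parts with all adhesion sets of size at most k. The sizes of the parts need not be bounded. The class contains all finite graphs, all graphs of tree-width less than k, and all rayless graphs with no K_{k+1,ℵ₀} minor (see Section 7).

A graph has *rank* 0 if it is finite. It has rank at most r+1 if deleting some finite vertex set leaves only components of rank at most r.

**Theorem 1.** The following are equivalent.

- (a) The finite graphs are BQO.
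- (b) The finite graphs are well-behaved (see Section 2). In particular, the Q-labelled finite graphs are BQO for every BQO Q.
- (c) For every k and every BQO Q, the Q-labelled graphs in 𝒦ₖ are BQO.
- (d) For every k, the class 𝒦ₖ is WQO.
- (e) For every r ∈ ℕ and every BQO Q, the Q-labelled graphs of rank at most r, of any cardinality, are BQO.
- (f) The countable rayless graphs whose blocks are finite are WQO.

In particular, the bounded-adhesion case of the conjecture in [1] is equivalent to (a).

**Theorem 2.** Let 𝒢 be any of these classes: the countable graphs, the countable rayless graphs, all rayless graphs, or all graphs with a tree-decomposition into finite parts. Then 𝒢 is BQO if and only if it is WQO, if and only if it has no infinite strictly descending chain.

Theorem 2 shows that either "countable" or "rayless" can be dropped from the equivalence (2)⇔(3). Its proof is short. The main work is the implication (a)⇒(b).

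The problem of reducing general labels to ordinal labels goes back to Kříž and Thomas [8]. For induced subgraphs, an analogous WQO conjecture of Pouzet was recently settled by structural methods [4]. Our argument does not use the Graph Minor Theorem or its structure theory.

### A gap in [6], and what is not proved here

Theorem 1 extends the list (1)–(3). I do not use the theorem of [6], because its proof of (1)⇒(3) has a gap.

The lemma in [6, §11.2] assigns to each marked graph (G,M) a set u(G,M) of unmarked supergraphs of G, which are finite when G is. It asserts that (G,M) is a marked minor of (H,M′) whenever every member of u(G,M) is a minor of a member of u(H,M′). This fails when G is one marked vertex and H is the disjoint union of all finite cliques, with no marks. The proof applies an inequality that requires equal ranks. Both (1)⇒(2) and (2)⇒(3) depend on this lemma in [6].

Theorem 2 restores (2)⇒(3). Theorem 1 derives the conclusion of (3) from (1), in every cardinality, under a finite bound on either the rank or the adhesion. **I do not prove (1)⇒(2) without such a bound.** Nor do I decide whether (1) is true.

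## 2. Conventions and quoted results

For infinite Z ⊆ ℕ, let [Z]^ω be the space of infinite subsets of Z. Write X⁻ = X∖{min X}. For a finite set or a number s, let Z/s consist of the elements of Z above s.

An *array* in a quasi-order Q is a locally constant map f: [Z]^ω → Q. It is *bad* if f(X) ≰ f(X⁻) for all X. The quasi-order is *BQO* if it has no bad array. To *restrict* an array is to replace Z by an infinite subset.

We use these standard facts [10]. An array with finite range has a constant restriction. Finite quasi-orders, the ordinals, and finite products of BQOs are BQO. Every BQO is WQO.

In a *category* 𝒞, every object has an underlying set and all morphisms are injective maps. Let 𝒞(Q) consist of the objects whose elements are labelled in Q. It is ordered by the existence of a morphism that does not decrease labels. Following Kříž [7], call 𝒞 *well-behaved* if the following holds for every quasi-order Q:

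> Every bad array f in 𝒞(Q) has a restriction on which there is a bad array g in Q such that g(X) is a label occurring in f(X).

A *minor map* h: G → H is a map V(G) → V(H) for which there is a minor model (B_v) of G in H with h(v) ∈ B_v for all v. Graphs with minor maps form a category. This defines labelled minors.

We quote three theorems.

**(NW)** (Nash-Williams [11]; see also [9].) Sets with injections form a well-behaved category. This holds even for ordinals with order embeddings.

**(K)** (Kříž [7]; see also [9].) Let 𝒞 be well-behaved. Consider rooted graph-theoretic trees of any cardinality in which the set of children of each non-leaf is given the structure of an object of 𝒞. A morphism is an order embedding φ of the nodes that preserves meets and satisfies the following condition. For each non-leaf t, the map sending a child u of t to the child of φ(t) in the direction of φ(u) is a 𝒞-morphism. These *structured trees*, with their nodes as underlying sets, form a well-behaved category.

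For an edge e of a rooted tree-decomposition, let V_e be its adhesion set. Let G↑e be the subgraph induced by the bags above e.

**(L)** ([1, Theorem 1].) If G has a tree-decomposition into finite parts, then it has a rooted one with these properties:

- each G↑e − V_e is nonempty and connected, with neighbourhood exactly V_e;
- for edges e ≤ f, there are min{|V_g| : e ≤ g ≤ f} disjoint V_e–V_f paths.

**In Sections 3–8 we assume that the finite graphs are BQO.**

## 3. Ordinal labels and tags

The next two proofs use oversized gadgets to mark vertices, and many copies of a graph to avoid a finite set. Both devices appear in [6]. Here the sizes used at X are chosen by looking at X⁻.

**Lemma 3.** Fix d. Consider finite graphs with d ordinal-valued functions λ₁,…,λ_d on their vertices. Order them by the existence of a model with λ_i(v) ≤ max_{w∈B_v} λ_i(w) for all v and i. This quasi-order is BQO.

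*Proof.* We use induction on d. The case d = 0 is our assumption. Let (G_X) be a bad array and write λ = λ_d. By recursion on α, define the locally constant integers

n_X(α) = 2 + |G_{X⁻}| + Σ { n_{X⁻}(λ(w)) : w ∈ V(G_{X⁻}), λ(w) < α }.

Attach n_X(λ(v)) new leaves to each vertex v of G_X. Give them labels 0 and forget λ. By induction, for some X the new graph at X has a model in the new graph at X⁻.

For an old vertex v, the set B_v has at least n_X(λ(v)) ≥ 2 neighbours, so it contains an old vertex. If all its old vertices w had λ(w) < λ(v), it would have at most n_X(λ(v)) − 2 neighbours. Hence deleting the new leaves gives a model of G_X in G_{X⁻} that respects all d functions. This contradicts badness. ∎

A *tagged graph* consists of a finite graph, a finite set Π of *names*, and a finite set of *tags* (p,α) ∈ Π × Ord^d at each vertex. Put G ≤ G′ if there are a minor map h and a partial map ρ: Π′ → Π with the following property. For every tag (p,α) of a vertex v, the vertex h(v) has a tag (p′,α′) with ρ(p′) = p and α ≤ α′ coordinatewise.

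**Lemma 4.** For each d, the tagged graphs are BQO.

*Proof.* Let (G_X) be a bad array. Write G = G_X and H = G_{X⁻}, with name sets Π and Π′. Put ℓ = |H|+1. Form G* from G as follows.

- Add a vertex z adjacent to all of V(G).
- At each v ∈ V(G), attach a new path v v₁ … v_ℓ.
- Attach to v_ℓ one leaf for each tag of v.

Call v₁,…,v_ℓ together with these leaves the *tail* of v. Take |Π′|+1 disjoint copies of G* and add Π as a set of further vertices. Join each leaf representing (p,α) to p, and label that leaf by α. Other vertices get label 0. Use four more 0/1 labels to mark, respectively, the copies of z, the vertices of G, the vertices v_ℓ, and the tag leaves.

By Lemma 3, for some X this graph has a model in the corresponding graph at X⁻. The branch sets of one copy of G* avoid Π′. As G* is connected, they lie in one copy of H*. Work in these two copies. The branch set of z contains the corresponding vertex of H*.

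Fix v ∈ V(G). Some B_{v_i} avoids V(H), and so lies in the tail of a single vertex w ∈ V(H). The connected set B_v ∪ B_{v₁} ∪ … ∪ B_{v_{i−1}} meets V(H) and has a neighbour in that tail. It therefore contains w.

Consequently the branch sets of v_i,…,v_ℓ and of the tag leaves of v lie in the tail of w. The marks force B_{v_ℓ} to contain the last path vertex of that tail. So the branch set of each tag leaf of v is a single tag leaf of w.

Suppose these two leaves represent (p,α) and (p′,α′). Then α ≤ α′, and the edge from the first leaf to p forces p′ ∈ B_p.

Put h(v) = w, and put ρ(p′) = p whenever p′ ∈ B_p. The sets (B_v ∪ B_{v₁} ∪ … ∪ B_{v_ℓ}) ∩ V(H) form a model of G in H, so h is a minor map. Thus G ≤ H as tagged graphs, a contradiction. ∎

## 4. Systems

A map φ: [Z]^ω → [Z′]^ω is *causal* if, for every l, the first l elements of φ(X) depend only on the first l elements of X. For arrays A and B in Q, write A ≤ B if some causal φ satisfies A(X) ≤ B(φ(X)) for all X.

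The next lemma uses the game argument of van Engelen, Miller and Steel [5].

**Lemma 5.** If Q is BQO, then its arrays are WQO.

*Proof.* Suppose A_i ≰ A_j for all i < j. Let two players alternately enumerate X ∈ dom A_i and Y ∈ dom A_j. The second player wins if A_i(X) ≤ A_j(Y). The game is clopen, hence determined. A winning strategy for the second player would give A_i ≤ A_j. So the first player has a winning strategy σ_{ij}.

Given I = {i₀ < i₁ < …}, the equations X_r = σ_{i_r i_{r+1}}(X_{r+1}) determine all the X_r, one element at a time. Then I ↦ A_{i₀}(X₀) is a bad array in Q. ∎

A *system* is a locally constant map X ↦ (G_X,c_X) on some [Z]^ω. Here G_X is a finite graph on a subset of ℕ, and c_X colours its vertices. We require that only finitely many colours occur in the whole system.

A *morphism* of systems consists of a causal map φ and minor maps h_X: G_X → G′_{φ(X)} that are locally constant in X. Morphisms compose.

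A system is *indivisible* if it has a colour-preserving morphism into each of its restrictions. Restrictions of indivisible systems are indivisible.

**Every system has an indivisible restriction.** Indeed, encode the colours j ∈ {0,…,N} by tags (p,(j,N−j)) with a single name p. By Lemmas 4 and 5, the restrictions are WQO under colour-preserving morphisms. A minimal one is indivisible.

For b ∈ Z, let A^b be the system Y ↦ A({b}∪Y) on [Z/b]^ω. The *depth* of A is 0 if G_X is constant. Otherwise it is sup_b (depth(A^b)+1). Local constancy makes this a countable ordinal. Depth ignores colours and does not increase under restriction.

Let 𝒯 be a *well-founded tree*: a set of finite sequences of natural numbers, closed under initial segments, with no infinite branch. Suppose that all colours are leaves of 𝒯. A vertex *lies in* σ ∈ 𝒯 if its colour extends σ. A morphism

- *keeps* σ if some h_X sends a vertex lying in σ to a vertex lying in σ;
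- *enters* σ if some h_X sends a vertex not lying in σ to a vertex lying in σ.

**Proposition 6.** The following hold for every countable ordinal β.

**(A_β)** Let A be a system of depth at most β. For j ≥ 1, let L_j(X) ⊆ V(G_X) be locally constant in X. Suppose there is d such that, for all X, each vertex belongs to at most d of the sets L_j(X). Then, for some j, there is a colour-preserving morphism from a restriction of A to A whose images avoid L_j.

**(B_β)** Let A₁, A₂, … be systems of depth less than β, coloured by leaves of one well-founded tree 𝒯. Let F_n ⊆ 𝒯 be finite for each n. Then, for some n < m, there is a morphism from a restriction of A_n to A_m that enters no node of F_n.

*Proof.* We use induction on β.

**The statements (A_γ), γ < β, imply (B_β).** We may assume that every A_n is indivisible. Let rk be the ordinal rank function of 𝒯, which strictly decreases under proper extension. Let Π_n be the finite set of nonempty initial segments of colours of A_n.

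For finite P ⊆ 𝒯, define an array A_n^P of tagged graphs with name set Π_n. For each nonempty initial segment σ = ν⌢a of the colour of a vertex, give that vertex the tag

(σ, (rk ν, |σ|, a, ε_P(σ))).

Here ε_P(σ) = 0 if σ ∈ P, and ε_P(σ) = 1 otherwise.

*Step 1: stabilisation.* Exhaust 𝒯 by finite sets P₀ ⊆ P₁ ⊆ …. By Lemmas 4 and 5, the arrays A_n^{P_j} form a WQO. Let 𝒟_j consist of its members that lie below A_m^{P_j} for infinitely many m.

Since A_m^{P_{j+1}} ≤ A_m^{P_j}, the 𝒟_j are decreasing down-sets. They are therefore constant from some index j₀ on. Put P = P_{j₀}.

For all large n we have A_n^P ∈ 𝒟_{j₀}, since otherwise (A_n^P) would have a bad subsequence. For each such n, there are thus a finite P′ ⊇ Π_n and an m > n with A_n^P ≤ A_m^{P′}.

There are only finitely many partial maps ρ: Π_m → Π_n. After restricting A_n, we obtain a morphism in which one ρ works for all X.

*Step 2: properties of this morphism.* We claim:

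- (α) it never decreases a colour in the lexicographic order;
- (β) if it keeps a nonempty node σ, then σ ∈ P and it does not enter σ.

Suppose that v lies in ν⌢a and that its image lies in ν. The tag named ν⌢a is matched to a tag of the image, named ν′⌢a′, with |ν′| ≥ |ν| and rk ν′ ≥ rk ν. Both ν and ν′ are initial segments of the image's colour, so ν′ = ν. Hence

the image lies in ν⌢a′, where a′ ≥ a and ρ(ν⌢a′) = ν⌢a. (∗)

This proves (α).

If σ is kept, (∗) shows that ρ fixes every nonempty initial segment of σ. The matched tags also give ε_P(σ) ≤ ε_{P′}(σ) = 0, so σ ∈ P.

If σ is entered by a vertex v, apply (∗) at the first place where the colour of v differs from σ. It gives an initial segment of σ that ρ does not fix. This proves (β).

By indivisibility, we can precompose with a colour-preserving morphism defined on all of A_n. Properties (α) and (β) persist.

*Step 3: iteration.* We now have n₀ < n₁ < … and morphisms g_i: A_{n_i} → A_{n_{i+1}} satisfying (α) and (β).

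Call a nonempty node *persistent* if all but finitely many g_i keep it. Persistent nodes lie in the finite set P. After dropping finitely many terms, every g_i keeps every persistent node. So no g_i enters one.

Put n = n₀, and let F be the set of nonempty, nonpersistent nodes in F_n. Choose 0 < k₁ < k₂ < … so that, for each j and each σ ∈ F, some g_i with k_j ≤ i < k_{j+1} does not keep σ. Put f_j = g_{k_j−1} ∘ … ∘ g₀. Let L_j(X) consist of the vertices of A_n(X) whose f_j-image lies in some node of F.

Follow the successive images of one vertex. If it lies in σ ∈ F at time k_j, it has left σ by time k_{j+1}. By (α) it never returns, because the leaves extending σ form a lexicographic interval. So each vertex belongs to at most |F| of the sets L_j(X).

By (A_γ), where γ is the depth of A_n, there is a colour-preserving morphism e from a restriction of A_n to A_n that avoids some L_j. The morphism f_j ∘ e enters no node of F and no persistent node. The empty node cannot be entered. This proves (B_β).

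**(B_β) implies (A_β).** First suppose that A has depth 0. Restrict it so that the colouring is constant, and fix X₀ in the restricted domain. Some L_j(X₀) is empty. The constant map to X₀, with identity minor maps, is as required.

Now suppose that A has positive depth and domain [Z]^ω. Call an infinite W ⊆ Z *j-good* if there are b ∈ W, b′ ∈ Z and an infinite W′ ⊆ W/b with a colour-preserving morphism A^b|W′ → A^{b′} that avoids L_j.

Suppose that, for some j and W, all infinite subsets of W are j-good. Repeated choice gives b₀ < b₁ < … and such morphisms from A^{b_i}|{b_{i+1}, b_{i+2}, …} to A^{b′_i}. Sending the first element b_i to b′_i combines them into the required morphism from A|{b₀,b₁,…} to A.

Otherwise there are W₁ ⊇ W₂ ⊇ … such that W_j is not j-good. Choose b_j ∈ W_j and put A_j = A^{b_j}|(W_j/b_j). These systems have depth less than β.

Take the old colours to be natural numbers, and recolour A_j as follows. A vertex of old colour c receives the colour (c,i₁,…,i_l,0), where i₁ < … < i_l are the indices i < j for which it belongs to L_i. These colours are leaves of a tree of finite height.

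Let F_j consist of the nodes (c) and the nodes (c,i₁,…,i_l) with i_l = j. For m > j, a morphism from a restriction of A_j to A_m that enters none of these nodes preserves the old colours and avoids L_j. Thus (B_β) shows that some W_j is j-good, a contradiction. ∎

## 5. Arbitrary labels

The next lemma converts arbitrary labels into colours to which Proposition 6 applies. Its use of limits in a compact space is in the spirit of Carroy and Pequignot [3].

**Lemma 7.** Let V_X ⊆ ℕ be finite sets and E_X ⊆ V_X × V_{X⁻} relations, both locally constant on [Z]^ω. On some restriction, one of the following holds.

- (i) There is a locally constant choice v_X ∈ V_X with (v_X, v_{X⁻}) ∈ E_X for all X.
- (ii) There are a well-founded tree 𝒯, finite sets F_n ⊆ 𝒯, and locally constant colourings c_X of V_X by leaves of 𝒯, with finitely many colours for each value of min X, such that the following holds. Whenever (v,w) ∈ E_X, some σ ∈ F_{min X} is an initial segment of c_{X⁻}(w) but not of c_X(v).

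*Proof.* Consider the Boolean algebra of locally constant families U = (U_X) with U_X ⊆ V_X. For a ∈ Z, define the family N_aU by

(N_aU)_Y = { w : (v,w) ∈ E_{{a}∪Y} for some v ∈ U_{{a}∪Y} }

if a < min Y, and by (N_aU)_Y = ∅ otherwise. The operators N_a preserve unions.

Let [i] be the family ({i} ∩ V_X). Choose a countable subalgebra 𝔅 = {B₀,B₁,…} that contains every [i] and is closed under every N_a.

By restriction and diagonalisation, we may assume the following. For each B ∈ 𝔅 and finite s ⊆ Z, the truth of "B_{s∪Y} ≠ ∅" is the same for all Y ⊆ Z with sufficiently large minimum. Call B *s-large* if it is true. An *s-ultrafilter* is an ultrafilter on 𝔅 all of whose members are s-large.

*The colouring.* We choose Z′ = {a₀ < a₁ < …} ⊆ Z and define families U_τ. Here τ ranges over finite sequences of pairs (b,ε) ∈ Z′ × {0,1} with strictly increasing first coordinates. Put U_∅ = V. If τ has length l, put

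U_{τ⌢(b,ε)} = (U_τ ∩ B_l^ε ∩ N_bU_τ) ∖ ⋃_{a∈Z′, a<b} N_aU_τ,

where B_l^0 = B_l and B_l^1 is its complement. Note that (U_τ)_X is empty unless min X exceeds all first coordinates in τ.

The finitely many U_τ whose first coordinates are at most a_i depend only on a₀,…,a_i. Choose a_{i+1} so large that those which are not ∅-large are empty whenever min X ≥ a_{i+1}.

For X ⊆ Z′ and v ∈ V_X, the sequences τ with v ∈ (U_τ)_X form a finite chain. Let c_X(v) be the longest one, followed by a stop symbol. Let 𝒯 consist of all initial segments of these colours, with letters coded by natural numbers. By the choice of Z′, the family U_τ is ∅-large for each nonempty τ ∈ 𝒯 without a stop symbol. Let F_n consist of the nodes whose first coordinates are all at most n.

Suppose (v,w) ∈ E_X and n = min X. Take the longest ν with v ∈ (U_ν)_X and w ∈ (U_ν)_{X⁻}. Then w belongs to N_nU_ν. Hence w belongs to U_σ for some σ = ν⌢(b,ε) with b ≤ n, while v does not. So (ii) holds if 𝒯 is well-founded.

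*An infinite branch gives (i).* Such a branch yields ∅-large families U₀ ⊇ U₁ ⊇ … and a set W = {b₀ < b₁ < …} with U_{l+1} ⊆ N_{b_l}U_l. The U_l decide every member of 𝔅, so they generate an ∅-ultrafilter p_∅.

We need an extension fact.

> (†) Let q be a t-ultrafilter, let a be smaller than all elements of t, and let N_aB ∈ q. Then there is an ({a}∪t)-ultrafilter p containing B such that N_aB′ ∈ q for all B′ ∈ p.

Indeed, {B′ : N_aB′ ∉ q} is an ideal that omits B and contains every family that is not ({a}∪t)-large. Take an ultrafilter containing B and disjoint from this ideal.

By recursion on |s|, we define s-ultrafilters p_s for certain finite s ⊆ W, so that:

1. If p_s is defined, then p_{s∪{b}} is defined for all large b ∈ W. Each member of p_s belongs to p_{s∪{b}} for all large b.
2. If s ≠ ∅ and p_s is defined, then p_{s⁻} is defined and contains N_{min s}B for all B ∈ p_s.

Obtain p_{{b_l}} from (†) with q = p_∅ and B = U_l.

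Now let p_s be defined, with a = min s, and let C₀ ⊇ C₁ ⊇ … generate p_s. Each N_aC_i lies in p_{s⁻}, hence in p_{s⁻∪{b}} for all large b. Choose i(b) → ∞ slowly enough that N_aC_{i(b)} ∈ p_{s⁻∪{b}} for all large b. Apply (†) to obtain p_{s∪{b}} containing C_{i(b)}. This maintains both conditions.

Thin W, one element at a time, so that p_s is defined for all its finite subsets s, and so that [i] ∈ p_s implies [i] ∈ p_{s∪{b}} for all b ∈ W/s. This is possible because each p_s contains at most one family [i].

Let X ⊆ W be infinite. For a sufficiently long initial segment s of X, the set V is constant on the extensions of s. So p_s contains [i] for exactly one i ∈ V_X. Put v_X = i. This choice is independent of s and locally constant.

Take s so long that it also determines E_X, and that s⁻ determines v_{X⁻}. The family N_{min s}[v_X] ∩ [v_{X⁻}] belongs to p_{s⁻}, so it is s⁻-large. Hence (v_X,v_{X⁻}) ∈ E_X. ∎

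**Proof of Theorem 1, (a)⇒(b).** Let (G_X,λ_X) be a bad array of Q-labelled finite graphs, where Q is any quasi-order. Apply Lemma 7 with V_X = V(G_X) and

E_X = { (v,w) : λ_X(v) ≰ λ_{X⁻}(w) }.

In case (i), X ↦ λ_X(v_X) is the required bad array of labels.

Suppose that (ii) holds on [Z]^ω. For n ∈ Z, let A_n be the system Y ↦ (G_{{n}∪Y}, c_{{n}∪Y}) on [Z/n]^ω. By thinning Z successively, we may assume that all these systems are indivisible. Proposition 6(B) and indivisibility give n < m in Z and a morphism (φ,h): A_n → A_m that enters no node of F_n.

Since φ is causal, the equation Y = φ({m}∪Y) can be solved one element at a time. Put X = {n,m} ∪ Y. We obtain a minor map h: G_X → G_{X⁻} that enters no node of F_n. By (ii), no pair (v,h(v)) lies in E_X. So h does not decrease labels, contradicting badness. ∎

## 6. Finite graphs with attachments

Fix k. To handle tree-decompositions we need labels on ordered adhesion sets. The gadgets encoding them must not create connections that the original graph lacks.

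A *rooted graph* (D,S) is a graph D with a tuple S = (s₁,…,s_d) of distinct vertices. A *pattern* is a collection of disjoint nonempty subsets of {1,…,d}, together with some specified pairs of these subsets. The rooted graph *realises* the pattern if it has disjoint connected sets with exactly these traces on S, and with an edge between each specified pair.

The *type* of (D,S) records d, the graph induced on the tuple S, and the patterns realised. There are finitely many types with d ≤ k.

**Replacement principle.** Let a graph be the union of J and finitely many graphs D_i, where D_i meets J in its root tuple and the D_i are otherwise disjoint. Consider a model all of whose branch sets meet J. If each D_i is replaced by a rooted graph realising all its patterns, then the new graph has a model with the same traces on J.

Indeed, the components of the intersections of the branch sets with D_i all meet the root tuple. They form a pattern, which we realise in the replacement.

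Call (D,S) *tubular* if D contains

- disjoint paths or rays starting at s₁,…,s_d, called *lanes*, and
- infinitely many disjoint finite nonempty connected sets, each of which meets or is adjacent to every lane.

For M ⊆ {1,…,d}, an *M-tube of length ℓ* consists of the roots S and disjoint connected graphs W₁,…,W_ℓ outside S, called *sections*. They are joined as follows, with no further edges.

- If M ≠ ∅, then V(W_i) = {w_{ij} : j ∈ M}, and s_j w_{1j} … w_{ℓj} is a path for each j ∈ M.
- If M = ∅, the sections are single vertices forming a path.
- For j ∉ M, the root s_j has one edge to each section. Its edge to W_ℓ is subdivided by a vertex y_j.

**Lemma 8.** If (D,S) is tubular, there is an M such that, for every ℓ, (D,S) realises all patterns of some M-tube of length ℓ.

*Proof.* Let W₁, W₂, … be the connected sets in the definition. On lane j, choose a vertex x_{ij} in or adjacent to W_i. Pass to a subsequence on which each map i ↦ x_{ij} is constant or injective. Let M index the injective ones.

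For j ∉ M, end lane j at the constant vertex. For j ∈ M, add x_{ij} to W_i. Each vertex still lies in only finitely many W_i. We may therefore pass to a subsequence in which the W_i are disjoint, avoid S and the lanes outside M, and occur in successive disjoint segments of each lane in M.

Contract each lane outside M to its root. If M = ∅, we obtain K_{d,ℵ₀} as a minor rooted at S, and this realises every pattern.

If M ≠ ∅, contract the segments to vertices w_{ij}, and contract the rest of W_i onto these vertices. After shortening the lanes and deleting surplus edges, we have an unsubdivided M-tube as a rooted minor. Subdividing edges creates no new patterns. ∎

A *piece* consists of a finite graph J, a root tuple R in J, and finitely many tubular *attachments* (D_i,S_i). Each D_i meets J exactly in J[S_i], and the attachments are otherwise disjoint. All tuples have length at most k. The *elements* of the piece are the vertices of J and the attachments.

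A model *sends* one tuple to another if the branch set of the j-th entry of the first contains the j-th entry of the second, for every j.

A *morphism* between pieces with |R| = |R′| is an injection θ taking vertices to vertices and attachments to attachments of the same type. We require a model of J in

J′ ∪ (the attachments not in the image of θ)

that has θ(v) ∈ B_v for all v, sends R to R′, and sends each S_i to S′_{θ(i)}.

Morphisms θ and θ′ compose. In the model for θ, replace each unused attachment by its θ′-image, using the replacement principle. Then compose with the model for θ′, extended identically over the non-root vertices of these images.

**Lemma 9.** Pieces form a well-behaved category.

*Proof.* Take a bad array of Q-labelled pieces, with |R| constant. Form a finite graph Ĵ_X by replacing each attachment of J_X with a tube from Lemma 8 of length ℓ = |J_{X⁻}|+2.

Give its vertices labels (a,q), where a lies in a fixed finite antichain and q ∈ Q.

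- For v ∈ J_X, let a record that v ∈ J_X, and its position in R if it has one. Let q be the label of v.
- For a non-root vertex of a tube, let a record M and the type of the attachment. For a vertex of the last section or a vertex y_j, let a also record which of these vertices it is. Let q be the label of the attachment.

It suffices to show that (Ĵ_X) is bad. Then Theorem 1(b) gives a bad array of labels (a,q). On a restriction where a is constant, the q-coordinates are as required.

Suppose that Ĵ = Ĵ_X has a labelled model in Ĵ′ = Ĵ_{X⁻}. Fix a tube of Ĵ, with roots S. For some i < ℓ, the branch sets of its section W_i all avoid J′. They therefore lie in Γ′ − S′ for a single tube (Γ′,S′) of Ĵ′. By the labels, this tube has the same M, and its attachment has the same type and at least as large a label. This defines θ on attachments.

For j ∈ M, let Λ_j be the union of the branch sets of s_j, w_{1j}, …, w_{ℓj}. For j ∉ M, let Λ_j = B_{s_j}. **We claim that s′_j ∈ Λ_j for all j.**

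Stop these unions before section i. We obtain |S| disjoint connected sets, each meeting J′ and having a neighbour in Γ′ − S′. Each contains a vertex of S′, so together they cover S′.

It follows that the branch sets of W_i,…,W_ℓ and of the y_j lie in Γ′ − S′. By the labels, each vertex of W_ℓ and each y_j has its counterpart in Γ′ in its branch set. In particular, θ is injective.

Let j ∉ M. The two neighbours of y′_j are s′_j and a vertex of the last section. Both lie in branch sets other than B_{y_j}. Hence B_{y_j} = {y′_j}, and the edge s_jy_j forces s′_j ∈ B_{s_j}.

For j ∈ M, the set Λ_j contains a path in Γ′ from S′ to the j-th vertex of the last section. These |M| disjoint paths avoid the roots outside M. Each therefore meets {s′_l : l ∈ M} and every section. All these sets have size |M|, so each path meets each of them exactly once. The j-th path thus starts at s′_j. This proves the claim.

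For each v ∈ J, enlarge B_v by all the sets Λ_j with s_j = v, over all tubes. We obtain a model of J that sends R and every attachment tuple to the required tuples.

Delete the non-root vertices of the tubes in the image of θ. Each branch set meets the roots of such a tube in at most one vertex, so it stays connected. A lost model edge represents an edge s_js_l of J. It can be replaced by s′_js′_l, which exists because the types agree.

Finally, replace the unused tubes by their attachments, using the replacement principle. The labelled minor map of Ĵ defines θ on V(J). We have found a labelled morphism of pieces, contradicting badness. ∎

## 7. Bounded adhesion

We follow the strategy of Thomas [13], combining linked decompositions with tree embeddings that satisfy a gap condition.

### Trees of pieces

Give a piece the *weight* |R|. Give its attachments the weights |S_i| and its vertices the weight −1.

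A *fork* of weight d, where 0 ≤ d ≤ k, is a nonempty set whose elements all have weight d. Morphisms between forks of equal weight are injections. By Lemma 9 and (NW), pieces and forks together form a well-behaved category 𝒪. Its morphisms preserve all weights.

For 0 ≤ j ≤ k+1, a *j-tree* is a rooted tree with an object O_t of 𝒪 at each node t. The children of t correspond bijectively to the elements of O_t of weight at least j. The object at each child has the weight of the corresponding element. The remaining elements are *ports*. The underlying set of a j-tree consists of its nodes and ports.

A morphism of j-trees is given by a map φ on nodes and morphisms θ_t: O_t → O_{φ(t)}, subject to the following gap condition.

> Let u be the child of t corresponding to x, and let u′ be the child of φ(t) corresponding to θ_t(x). Then φ(u) is u′ or a descendant of u′. Every node on the path from u′ to φ(u) has weight at least that of x.

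These maps are injective on underlying sets, and they compose.

**Lemma 10.** The j-trees form a well-behaved category.

*Proof.* We use downward induction on j. A (k+1)-tree is an object of 𝒪 with one extra distinguished point. Given a bad array, restrict it so that the labels of that point are either bad or nondecreasing from X to X⁻. In the second case the array of 𝒪-objects is bad. This proves the case j = k+1.

For j ≤ k, cut a j-tree at the edges leading to children of weight exactly j. The components are (j+1)-trees.

Form a structured tree with these components as its non-leaves. The children of a component are indexed by its underlying set. A port of weight j leads to the next component. Every other element leads to a new leaf carrying that element's label. Give the non-leaves a new label incomparable with all others.

A labelled morphism of these structured trees gives morphisms between components. Together they form a labelled morphism of j-trees. The gap condition at the cut edges holds because every non-root node has weight at least j. So a bad array of j-trees gives a bad array of structured trees, and (K) completes the induction. ∎

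### The decomposition

Let G ∈ 𝒦ₖ. Taking the union of the bags in a finite subtree of a witnessing decomposition shows:

> (‡) Every finite vertex set lies in a finite set U such that each component of G − U has at most k neighbours.

Consequently every tubular (D,S) with D ⊆ G has |S| ≤ k. Indeed, choose U ⊇ S as in (‡). One of the infinitely many connected sets lies in a component C of G − U, and every lane then meets N(C).

Now take a decomposition as in (L). Call an edge e of its tree

- *strong* if (G↑e,V_e) is tubular;
- *bundled* if infinitely many edges with the same lower end have the same adhesion set.

The union of the graphs G↑e over such a bundle is tubular, with trivial lanes. *Retain* the strong and the bundled edges. All their adhesion sets have size at most k.

**Claim 1.** Every upward ray contains a strong edge.

Given e on the ray, choose U ⊇ V_e as in (‡). For f far enough along the ray, G↑f − V_f avoids U, and so lies in one component C of G − U. Then V_f ⊆ C ∪ N(C), so every V_e–V_f path meets N(C). By linkedness, some edge between e and f has adhesion at most k.

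Thus the lower limit d of the adhesion sizes along the ray is finite. Choose f₁ < f₂ < … of adhesion d, with no smaller adhesion after f₁. Concatenating linkages between consecutive sets V_{f_i} gives d disjoint lanes in G↑f₁, each meeting every V_{f_i}.

Each G↑f_i − V_{f_i} contains a finite nonempty connected set adjacent to all of V_{f_i}. Every vertex lies in only finitely many of these sets, so infinitely many of them are pairwise disjoint. Hence f₁ is strong.

**Claim 2.** Let e ≤ f be retained edges of adhesion d, and suppose that all retained edges between them have adhesion at least d. Then there are d disjoint V_e–V_f paths.

Otherwise, an edge g of minimum adhesion between e and f has |V_g| < d. There are |V_g| disjoint V_g–V_f paths, and they lie in G↑g. If f is strong, extend them along its lanes. If f is bundled, use the connected sets supplied by its bundle. In both cases g is strong and hence retained, a contradiction.

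Contract all edges that are not retained. Every node has only finitely many non-bundled upward edges, since its bag is finite. By Claim 1 and König's lemma, each contracted subtree is finite. So the new bags are finite.

We turn this decomposition into a 0-tree T(G). A node t gives a piece with J = G[V_t]. Its root set is the adhesion set to its parent, or is empty if t is the root.

For each adhesion set S from t to a child, the piece has one attachment. This is the union of the graphs G↑e over all edges e from t to a child with V_e = S, and it is tubular. The child corresponding to this attachment is a fork whose elements are those edges. The children of the fork are the pieces above them.

Each node x of T(G) now has a root set R_x and a graph G_x above it. For a fork, these are the root set and the graph of its attachment.

Suppose that x ≤ y have weight d and all nodes between them have weight at least d. By Claim 2, there are d disjoint R_x–R_y paths in G_x − (G_y − R_y).

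Order the root sets, starting at the root of the tree. For y of weight d, consider its nearest proper ancestor x of weight at most d. If x has weight d, transport the order of R_x along a linkage. Otherwise order R_y arbitrarily. Each attachment takes the order of its fork, and a fork has the same order as its children. By concatenation, all the linkages in the preceding paragraph can be chosen to preserve order.

**Proof of Theorem 1, (b)⇒(c).** Label the ports of T(G), which are the vertices of its pieces, by their labels in G. Give all nodes one dummy label. By Lemma 10, it suffices to show that a labelled morphism T(G) → T(H) gives a labelled model of G in H.

We assemble the following local models.

- For a piece x, take the model of J_x witnessing θ_x.
- For a fork x, take the order-preserving bijection R_x → R_{φ(x)}.
- For a child u, with u′ as in the gap condition, take an order-preserving linkage from R_{u′} to R_{φ(u)} in H_{u′} − (H_{φ(u)} − R_{φ(u)}). Assign its j-th path to the j-th vertex of R_u.

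These local models are arranged along the subdivision of T(G). Consecutive ones share a root tuple and assign its vertices in the same way.

The model at a piece avoids the non-root vertices of the used attachments. Hence a vertex of H occurring in two local models belongs to every shared tuple between them. It is therefore assigned to only one vertex of G.

The nodes of T(G) whose bag or root set contains a given vertex v form a subtree. So the vertices assigned to v form a connected set. The models at the pieces supply all edges and labels. ∎

**Remark.** A rayless graph has a tree-decomposition into finite parts, by induction on its ordinal rank. Its decomposition (L) has a rayless tree, because nested nonempty connected sets with empty intersection yield a ray. If the graph has no K_{k+1,ℵ₀} minor, every bundled edge has adhesion at most k. Contracting all other edges shows that the graph lies in 𝒦ₖ, as stated in the introduction.

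## 8. Finite rank

**Proof of Theorem 1, (b)⇒(e).** We use induction on r, for all Q at once. The case r = 0 follows from (b).

Let G have rank at most r+1, witnessed by a finite set K. For components C and D of G − K, write C ≼ D if C is a labelled minor of D when each vertex also records its neighbourhood in K, compared by equality. By induction, ≼ is a WQO.

Put μ(C) = |{D : C ≼ D}|. For every infinite cardinal κ,

fewer than κ components C satisfy μ(C) < κ. (§)

Indeed, by WQO these components lie above finitely many of their number, each of which has fewer than κ components above it. Call C *large* if μ(C) is infinite. By (§), only finitely many components are not large. The *head* of G is the subgraph induced by these components and K.

Suppose (G_X) is a bad array. Write G = G_X and H = G_{X⁻}, with finite sets K and K′.

Let ρ be a partial surjection K′ → K. For a component C′ of H − K′, take H[K′∪C′], identify each fibre ρ⁻¹(x) to a vertex x, and delete the rest of K′. Write C ≤_ρ C′ if this graph contains a model of the graph formed by C, K and the C–K edges, with x ∈ B_x for x ∈ K and respecting the labels on C. Note that C ≤_ρ C′ ≼ C″ implies C ≤_ρ C″.

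Call ρ *good* if every large C has a large C′ with C ≤_ρ C′ and μ(C) ≤ μ(C′). For each ρ that is not good, choose a component C_ρ witnessing this.

Form G⁰ from the head of G by adding |K′|+1 copies of each C_ρ, attached to K as in G. It has rank at most r. Add labels that mark K, and that assign μ(C_ρ) to the vertices in copies of C_ρ and 0 to the other vertices.

By induction, for some X there is a labelled model of G⁰ in the corresponding graph H⁰ built at X⁻. Its branch sets for K define a partial surjection ρ: K′ → K.

This ρ is good. Otherwise the model of some copy of C_ρ avoids K′. By the added labels, it lies in a copy of a large C′ with μ(C′) ≥ μ(C_ρ). It then witnesses C_ρ ≤_ρ C′, a contradiction.

The graph H⁰, with its original labels, has a model in H that fixes K′ and uses finitely many components. So we have a model of the head of G in H that induces ρ and uses finitely many components.

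By (§), we can well-order the large components of G − K so that each C has fewer than μ(C) predecessors. Since ρ is good, at least μ(C) components C″ satisfy C ≤_ρ C″. Greedily choose an unused one for each C. Adding these models to the model of the head gives G ≤ H, a contradiction. ∎

## 9. Theorem 2 and the remaining implications

The following construction simplifies the one in [6, §3]; see also [2].

**Proof of Theorem 2.** It suffices to turn a bad array f on [Z]^ω in 𝒢 into an infinite strictly descending chain.

Adding a universal vertex to each of two graphs preserves and reflects the minor relation. For reflection, if the new target vertex lies in the branch set of an old vertex, use the branch set of the new source vertex in its place. The values of f are nonempty, so after adding two universal vertices we may assume that they are 2-connected.

Call a finite s ⊆ Z *terminal* if f is constant on the sets that begin with s. In that case let T_s be this constant value.

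Otherwise define T_s by well-founded recursion. Take two disjoint copies of T_{s∪{b}} for every b ∈ Z/s, and join a new vertex r_s to each copy by one edge. Every T_s is connected and lies in 𝒢.

Suppose T_s ≤ T_t. We claim that for every a ∈ Z/s there is b ∈ Z/t with T_{s∪{a}} ≤ T_{t∪{b}}.

- If t is terminal, any b works.
- If neither s nor t is terminal, the model of one of the two copies of T_{s∪{a}} avoids r_t. It lies in a single copy of some T_{t∪{b}}.
- If only s is terminal, then T_s is 2-connected and all edges at r_t are bridges. So T_s is a minor of some T_{t∪{b}}.

If T_{{n}} ≤ T_{{m}} for some n < m, apply the claim repeatedly with a = max t. This builds a set X such that s runs through initial segments of X and t through initial segments of X⁻. Eventually both are terminal, giving f(X) ≤ f(X⁻), a contradiction.

Thus the graphs T_{{n}}, n ∈ Z, form a bad sequence of connected graphs. The disjoint unions ⋃_{m∈Z, m≥n} T_{{m}} form a strictly descending chain in 𝒢. ∎

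**End of the proof of Theorem 1.** We have proved (a)⇒(b)⇒(c) and (b)⇒(e). The implications (c)⇒(d) and (e)⇒(a) are immediate. Graphs with finite blocks lie in 𝒦₁, so (d)⇒(f).

Finally, if the bad array in the preceding proof has finite graphs as its values, the graphs T_{{n}} are countable and rayless and have finite blocks. Hence (f)⇒(a). ∎

## References

1. S. Albrechtsen, R. W. Jacobs, P. Knappe, M. Pitz, *Linked tree-decompositions into finite parts*, arXiv:2405.06753.
2. N. Bowler, C. Elbracht, J. Erde, J. P. Gollin, K. Heuer, M. Pitz, M. Teegen, *Ubiquity in graphs III: Ubiquity of locally finite graphs with extensive tree-decompositions*, arXiv:2012.13070.
3. R. Carroy, Y. Pequignot, *From well to better, the space of ideals*, Fund. Math. 227 (2014).
4. J. Duron, N. Mählmann, S. Toruńczyk, *Hereditary 2-WQO graph classes have bounded clique-width*, arXiv:2607.10939; building on M. Dumas, A. Lopez, arXiv:2601.18571.
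5. F. van Engelen, A. W. Miller, J. Steel, *Rigid Borel sets and better quasiorder theory*, Contemp. Math. 65 (1987).
6. A. Georgakopoulos, *On better-quasi-ordering under graph minors*, arXiv:2510.19285.
7. I. Kříž, *Proving a witness lemma in better-quasiordering theory: the method of 'extensions'*, Math. Proc. Cambridge Philos. Soc. 106 (1989).
8. I. Kříž, R. Thomas, *On well-quasi-ordering finite structures with labels*, Graphs Combin. 6 (1990).
9. G. McKay, *On better-quasi-ordering classes of partial orders*, arXiv:1408.0315.
10. C. St. J. A. Nash-Williams, *On well-quasi-ordering infinite trees*, Proc. Cambridge Philos. Soc. 61 (1965).
11. C. St. J. A. Nash-Williams, *On better-quasi-ordering transfinite sequences*, Proc. Cambridge Philos. Soc. 64 (1968).
12. N. Robertson, P. D. Seymour, *Graph minors XX. Wagner's conjecture*, J. Combin. Theory Ser. B 92 (2004).
13. R. Thomas, *Well-quasi-ordering infinite graphs with forbidden finite planar minor*, Trans. Amer. Math. Soc. 312 (1989).
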